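\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\id}{id}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[theo]{Definition}
\numberwithin{equation}{subsection}

\begin{document}

\title{Chow semi-stability and heights of Segre products}
\author{Claude}
\date{Autonomous unpublished manuscript}

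\begin{abstract}
We prove that, in every characteristic, the Segre product of two effective cycles is Chow semi-stable if and only if both factors are. In characteristic zero this was known through balanced metrics. We deduce that the tensor product of minimal norms is minimal at every place of a number field, and that Zhang's GIT height is additive on products.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

The Chow form attaches to a subvariety of $\PP(V)$ a vector in a representation of $\SL(V)$. Mumford \cite{Mum77} studied its semi-stability in order to construct moduli spaces. Following work of Cornalba and Harris \cite{CH88} over function fields, Bost \cite{Bos94} and Zhang \cite{Zha96} showed that the same condition gives lower bounds for heights. Zhang defined the \emph{GIT height} of a semi-stable variety as the best such bound. It is computed by a minimisation at each place, governed by the theory of Kempf and Ness \cite{KN79} and by its non-archimedean analogue, due to Burnol \cite{Bur92} and Maculan \cite{Mac14}. See \cite{Got26, GO26} for recent work on the non-archimedean side.

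Is the product of two Chow semi-stable varieties $X \subset \PP(V)$ and $Y \subset \PP(W)$ Chow semi-stable in $\PP(V \otimes W)$? The hypothesis concerns $\SL(V) \times \SL(W)$, while the conclusion concerns the much larger group $\SL(V \otimes W)$.

Over the complex numbers the answer is positive. By a theorem of Zhang \cite{Zha96}, a Chow form has closed orbit exactly when the cycle is balanced for some hermitian norm, and a product of balanced cycles is balanced by Fubini's theorem. This argument is transcendental. By specialisation it reaches only the characteristics that are large in terms of the dimensions and degrees. For a given prime the question was, as far as we know, open outside special cases such as the homogeneous ones covered by Kempf's criterion \cite{Kem78}. Neighbouring statements do fail in positive characteristic: the tensor product of semi-stable vector bundles on a curve can be unstable \cite{Gie73}, and another example is given in Section \ref{sec:examples}. The corresponding question for K-stability of complex Fano varieties was settled by Zhuang \cite{Zhu20}.

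\medskip

We answer the question in every characteristic, for arbitrary effective cycles (Theorem \ref{thm:chow}) and for Hilbert points (Theorem \ref{thm:hilbert}).

This also has a consequence in characteristic zero. The GIT height of a variety over a number field depends on its semi-stable reductions at all primes. Its definition shows that it is subadditive on products, and we prove that it is additive (Theorem \ref{thm:height}).

The proof passes through tensors, and replaces the hermitian metric by the action of the symmetric group on a high tensor power. We treat only semi-stability: we do not prove that Chow \emph{stability} is preserved in positive characteristic, and we make no claim about K-semi-stability of general products.

\subsection{Structure of the paper}
Section \ref{sec:statements} states the results and deduces the additivity of the height from a local statement. Section \ref{sec:examples} contains examples. Section \ref{sec:tensors} establishes what we need about tensors, and Section \ref{sec:chow} applies it to Hilbert and Chow points. The local statement is proved in Section \ref{sec:local}.

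\subsection{Conventions}

\subsubsection{Spaces and cycles}
The letter $k$ denotes an algebraically closed field. Vector spaces are finite dimensional and $\PP(V) = \Proj \Sym V$. A \emph{cycle} is a non-zero effective cycle of pure dimension. If $X$ has dimension $d$ and degree $\delta$, its Chow form $\Phi_X$ is a polynomial on $V^{d+1}$, of degree $\delta$ in each variable and defined up to a scalar. For $X = \sum n_i X_i$ one has $\Phi_X = \prod \Phi_{X_i}^{n_i}$. The cycle is \emph{Chow semi-stable} if $\Phi_X$ is semi-stable under $\SL(V)$. Products are always embedded by the Segre map.

\subsubsection{Filtrations}
Filtrations are decreasing and indexed by $\R$. A basis $x_1, \dots, x_n$ of $V$ and real weights $w_1, \dots, w_n$ define the filtration $F$ whose step $F^t$ is spanned by the $x_i$ with $w_i \ge t$. We consider only filtrations of this form, and we say that the basis \emph{splits} $F$. Any two filtrations are split by a common basis. We put
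$$ \mu(F) = \frac{1}{n} \sum_i w_i, \qquad \|F\| = \max_i w_i - \min_i w_i, \qquad \wt(x) = \sup\{ t : x \in F^t\}. $$
Duals, tensor products and quotients carry the induced filtrations.

\subsubsection{Places}
If $v$ is a place of a number field $K$, its absolute value extends a standard one on $\Q$, and $n_v = [K_v : \Q_v]/[K : \Q]$. We write $\C_v$ for the completion of an algebraic closure of $K_v$. A \emph{norm} on a $\C_v$-vector space is a hermitian norm if $v$ is archimedean, and the maximum norm in some basis otherwise.

\section{Statement of the main results} \label{sec:statements}

\subsection{Geometric results: semi-stability of products}

Let $V$ and $W$ be non-zero $k$-vector spaces.

\begin{theo} \label{thm:chow}
Let $X$ and $Y$ be cycles on $\PP(V)$ and $\PP(W)$. Then $X \times Y$ is Chow semi-stable in $\PP(V \otimes W)$ if and only if $X$ and $Y$ are Chow semi-stable.
\end{theo}

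Let $X \subset \PP(V)$ be a non-empty closed subscheme and let $m \ge 1$. If the map $\Sym^m V \to H^0(X, \mathcal{O}(m))$ is surjective, it defines a point of a Grassmannian, the \emph{$m$-th Hilbert point} of $X$.

\begin{theo} \label{thm:hilbert}
Let $X \subset \PP(V)$ and $Y \subset \PP(W)$ be closed subschemes whose $m$-th Hilbert points are defined. Then the $m$-th Hilbert point of $X \times Y$ is defined, and it is semi-stable if and only if those of $X$ and $Y$ are.
\end{theo}

A polarised variety $(X, L)$ is \emph{asymptotically Chow semi-stable} if its embedding by $H^0(X, L^{\otimes r})$ is Chow semi-stable for all large $r$. Theorem \ref{thm:chow} and the K\"unneth formula give:

\begin{cor} \label{cor:asymptotic}
The product $(X \times Y, L \boxtimes M)$ is asymptotically Chow semi-stable if and only if $(X, L)$ and $(Y, M)$ are.
\end{cor}

\subsection{Global results: the GIT height}

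Let $V$ be a vector space over a number field $K$, and let $X$ be a cycle on $\PP(V)$ of dimension $d$ and degree $\delta$. A \emph{model} of $V$ is a hermitian vector bundle $\ol{E}$ over the integers of a finite extension $K'$ of $K$, with an identification $E \otimes K' = V \otimes_K K'$. Let $h_{\ol{E}}(X)$ be the height of the closure of $X$ in $\PP(E)$ with respect to $\mathcal{O}(1)$ and its Fubini--Study metric \cite{BGS94}, divided by $[K' : \Q]$. Put
$$ J(X, \ol{E}) = \frac{h_{\ol{E}}(X)}{(d+1)\delta} - \frac{\widehat{\deg}\, \ol{E}}{[K' : \Q] \dim V}. $$
This number does not change when $K'$ is enlarged.

\begin{deff}[Zhang]
The \emph{GIT height} of $X$ is $\hat{h}(X) = \inf J(X, \ol{E})$, the infimum being taken over all models of $V$.
\end{deff}

It is finite when $X$ is Chow semi-stable \cite{Bos94, Zha96}.

\begin{theo} \label{thm:height}
If $X$ and $Y$ are Chow semi-stable cycles over a number field, then
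$$ \hat{h}(X \times Y) = \hat{h}(X) + \hat{h}(Y). $$
\end{theo}

\subsection{Local results: minimal norms}

Fix a Chow form $\Phi_X$ and a generator $\omega$ of $\det V$, both defined over $K$. Let $v$ be a place of $K$ and let $\nu$ be a norm on $V \otimes \C_v$. For a form $\Phi$ of the same multidegree as $\Phi_X$, define $\log \|\Phi\|_\nu$ as follows. If $v$ is archimedean, it is the mean of $\log |\Phi|$ on the product of $d+1$ unit spheres. Otherwise it is the supremum of $\log |\Phi|$ on the product of $d+1$ unit balls. Put
$$ j_v(\Phi, \nu) = \frac{\log \|\Phi\|_\nu}{(d+1)\delta} + \frac{\log \|\omega\|_\nu}{\dim V}. $$
This does not change when $\nu$ is rescaled. The expression of the height by means of the Chow form \cite[\S 4.3]{BGS94} reads, for a model over $K$,
\begin{equation} \label{eq:decomposition}
J(X, \ol{E}) = c + \sum_v n_v\, j_v(\Phi_X, \| \cdot \|_{\ol{E}, v}),
\end{equation}
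where $c$ depends only on $\dim V$. We say that $\nu$ is \emph{minimal for $X$} if it minimises $j_v(\Phi_X, \cdot)$.

\begin{theo} \label{thm:local}
Let $X$ and $Y$ be Chow semi-stable cycles over $K$ and let $v$ be a place of $K$.
\begin{enumerate}
\item If $\nu$ is minimal for $X$ and $\nu'$ is minimal for $Y$, then $\nu \otimes \nu'$ is minimal for $X \times Y$.
\item The infimum of $j_v(\Phi_{X \times Y}, \cdot)$ over all norms equals its infimum over the norms of the form $\nu \otimes \nu'$.
\end{enumerate}
\end{theo}

\subsection{Additivity of the height: reduction to the local statement}

\begin{proof}[Proof of Theorem \ref{thm:height} admitting Theorem \ref{thm:local}]
Let $d'$ and $\delta'$ be the dimension and degree of $Y$, and let $\ol{E}$, $\ol{E}'$ be models of $V$, $W$ over the same field. The Segre map pulls back $\mathcal{O}(1)$ isometrically to $\mathcal{O}(1) \boxtimes \mathcal{O}(1)$. Multilinearity of the height and the projection formula give
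$$ h_{\ol{E} \otimes \ol{E}'}(X \times Y) = \binom{d+d'+1}{d+1} \delta'\, h_{\ol{E}}(X) + \binom{d+d'+1}{d'+1} \delta\, h_{\ol{E}'}(Y). $$
Since $X \times Y$ has degree $\binom{d+d'}{d} \delta \delta'$, we obtain
\begin{equation} \label{eq:productmodel}
J(X \times Y, \ol{E} \otimes \ol{E}') = J(X, \ol{E}) + J(Y, \ol{E}').
\end{equation}
Hence $\hat{h}(X \times Y) \le \hat{h}(X) + \hat{h}(Y)$.

Conversely, let $\ol{G}$ be a model of $V \otimes W$. After enlarging $K$ we may assume that $K$ is totally imaginary and that $\ol{G}$, $\ol{E}$, $\ol{E}'$ are defined over $K$. Let $S$ be a finite set of places, containing the archimedean ones, outside which $G$ and $E \otimes E'$ coincide. Let $\varepsilon > 0$. For $v \in S$, Theorem \ref{thm:local} (2) provides norms $\nu_v$, $\nu'_v$ with
$$ j_v(\Phi_{X \times Y}, \nu_v \otimes \nu'_v) \le j_v(\Phi_{X \times Y}, \| \cdot \|_{\ol{G}, v}) + \varepsilon. $$
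If $v$ is finite, these norms have by density orthonormal bases defined over a finite extension $L_v$ of $K_v$. Choose a finite Galois extension $K'$ of $K$ such that $L_v$ embeds over $K_v$ in every completion of $K'$ above $v$. Over $K'$, replace the norms of $\ol{E}$ and $\ol{E}'$ at the places above $v \in S$ by those deduced from $\nu_v$ and $\nu'_v$. For the resulting models $\ol{E}_1$, $\ol{E}'_1$, formulas \eqref{eq:decomposition} and \eqref{eq:productmodel} give
$$ J(X \times Y, \ol{G}) + \varepsilon\, \# S \ge J(X \times Y, \ol{E}_1 \otimes \ol{E}'_1) \ge \hat{h}(X) + \hat{h}(Y). $$
Let $\varepsilon$ tend to $0$ and take the infimum over $\ol{G}$.
\end{proof}

\section{Examples} \label{sec:examples}

\subsection{Semi-stable products}
In every characteristic, a smooth curve of genus $g \ge 1$ embedded by a complete linear system of degree at least $2g+1$ is Chow semi-stable \cite[\S 4]{Mum77}. So is a smooth hypersurface of degree at least $2$, since its discriminant does not vanish. By Theorem \ref{thm:chow}, every Segre product of such varieties is Chow semi-stable. By Corollary \ref{cor:asymptotic}, a product of smooth projective curves of positive genus is asymptotically Chow semi-stable for every product polarisation.

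\subsection{An operation that behaves differently}
Over $\C$, if $f(x)$ and $g(y)$ are semi-stable forms of the same degree at least $2$ in disjoint sets of variables, then $f(x) + g(y)$ is semi-stable. As for products, this follows from the theory of Kempf and Ness. It fails in characteristic $2$. The form $x_0^2 + x_1 x_2$ defines a smooth conic, so it is semi-stable. But
$$ (x_0^2 + x_1 x_2) + (y_0^2 + y_1 y_2) = (x_0 + y_0)^2 + x_1 x_2 + y_1 y_2 $$
depends on only five of the six variables, so it is unstable.

\section{Kronecker products of tensors} \label{sec:tensors}

\subsection{Statement}
A tensor $T \in V_1 \otimes \cdots \otimes V_s$ is \emph{semi-stable} if it is so under $G = \prod_l \SL(V_l)$, and \emph{unstable} otherwise. By the Hilbert--Mumford criterion, $T$ is semi-stable if and only if
\begin{equation} \label{eq:HM}
\wt(T) \le \mu(F_1) + \cdots + \mu(F_s)
\end{equation}
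for all filtrations $F_l$ of $V_l$. Given also $T' \in W_1 \otimes \cdots \otimes W_s$, we write $T \boxtimes T'$ for $T \otimes T'$ regarded as an element of $\bigotimes_l (V_l \otimes W_l)$. Thus $T^{\boxtimes N} \in \bigotimes_l V_l^{\otimes N}$.

\begin{prop} \label{prop:kronecker}
If $T$ and $T'$ are semi-stable, then $T \boxtimes T'$ is semi-stable.
\end{prop}

Over $\C$ this follows from \cite{KN79}; see \cite{CVZ23, Der22} for quantitative forms. The proof below works in every characteristic.

\subsection{Powers of an unstable tensor}
The following lemma is Kempf's uniqueness argument \cite{Kem78}, with the square replaced by another convex function.

\begin{lem} \label{lem:kempf}
Let $T$ be unstable, let $c > 0$, and let $\theta : \R \to \R$ be strictly convex and tend to $+\infty$ at $\pm\infty$. Consider the tuples of filtrations $(F_l)$ with $\mu(F_l) = 0$ for all $l$ and $\wt(T) \ge c$. Exactly one of them minimises
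$$ \Theta = \sum_{l=1}^s \frac{1}{\dim V_l} \sum_i \theta(w_{l,i}), $$
where the $w_{l,i}$ are the weights of $F_l$.
\end{lem}

\begin{proof}
Such tuples exist by \eqref{eq:HM}. Those split by given bases form a closed convex polyhedron in the space of weights, which depends only on the support of $T$ in these bases. There are finitely many possible supports and $\Theta$ is proper and bounded below, so the minimum is attained. Two minimisers are split by common bases. They then lie in the same polyhedron, and coincide by strict convexity.
\end{proof}

A \emph{symmetry} of $T$ is an element of $\prod_l \GL(V_l)$ fixing $T$. The minimiser is invariant under all symmetries, and under all permutations of equal factors that fix $T$. The next lemma is an equivariant form of the bound of \cite{BCC17} for the slice rank of powers of an unstable tensor.

\begin{lem} \label{lem:small}
Let $T$ be unstable. There is $\varepsilon > 0$ such that for every $N \ge 1$ there are subspaces $A_l \subset V_l^{\otimes N}$ with the following properties:
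\begin{enumerate}
\item $\dim A_l \le 2s\, e^{-\varepsilon N/2} (\dim V_l)^N$;
\item the image of $T^{\boxtimes N}$ in $\bigotimes_l (V_l^{\otimes N}/A_l)$ is zero;
\item each $A_l$ is stable under the symmetries of $T^{\boxtimes N}$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose filtrations $F_l$ with $\mu(F_l) = 0$ and $\wt(T) \ge s$. Since the weights $w$ of $F_l$ have mean zero, there is $\varepsilon > 0$ such that the means of $e^{\varepsilon w}$ and of $e^{-\varepsilon w}$ are at most $e^{\varepsilon/2}$, for every $l$.

Apply Lemma \ref{lem:kempf} to $T^{\boxtimes N}$, with $c = sN$ and $\theta(w) = \cosh(\varepsilon w)$. The tuple $(F_l^{\otimes N})$ is admissible and has $\Theta \le s\, e^{\varepsilon N/2}$, so the minimiser satisfies the same bound. Let $A_l$ be the step of index $N$ of its $l$-th filtration. Then (3) holds by uniqueness, and (1) follows from $\cosh(\varepsilon N) \ge e^{\varepsilon N}/2$. In splitting bases every monomial of $T^{\boxtimes N}$ has weight at least $sN$, so one of its $s$ factors has weight at least $N$. This is (2).
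\end{proof}

\subsection{Powers of a semi-stable tensor}

\begin{lem} \label{lem:bounded}
Let $T$ be semi-stable. There are integers $D \ge 1$ and $j_1, \dots, j_s \ge 0$ such that, for every positive multiple $N$ of $D$, there are $\SL(V_l)$-linear maps $\varphi_l : V_l^{\otimes N} \to V_l^{\otimes j_l}$ with
$$ (\varphi_1 \otimes \cdots \otimes \varphi_s)(T^{\boxtimes N}) \ne 0. $$
\end{lem}

What matters is that the $j_l$ do not depend on $N$. The use of the Steinberg module in the proof is taken from Haboush \cite{Hab75}.

\begin{proof}
Put $E = \bigotimes_l V_l$. There is a $G$-invariant form $P$ on $E$ of some degree $D \ge 1$ with $P(T) = 1$. Write $P(x) = \ell(x^{\otimes D})$, where $\ell$ is a linear form on $E^{\otimes D}$, not necessarily invariant. Let $E_0 \subset E^{\otimes D}$ be the span of the vectors $(gT)^{\otimes D}$ for $g \in G$. The form $\ell$ equals $1$ on all of them, so its restriction to $E_0$ is invariant. Therefore the class $u$ of $T^{\otimes D}$ in the $G$-module $U = E^{\otimes D}/(E_0 \cap \ker \ell)$ is a non-zero invariant vector.

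We claim that there are non-zero $\SL(V_l)$-modules $M_l$ such that each $\End(M_l)$ embeds in some $V_l^{\otimes j_l}$, and a $G$-linear map
$$ U \longrightarrow \End(M), \qquad u \longmapsto \id, \qquad \text{where } M = M_1 \otimes \cdots \otimes M_s. $$
In characteristic $0$ take $M_l = k$, by complete reducibility.

In characteristic $p$, let $\rho$ be the sum of the fundamental weights of $G$ and put $\lambda = (p^r - 1)\rho$. Let $M = \St_r$ be the Steinberg module, which is the tensor product of the Steinberg modules $M_l$ of the factors. It is simple and self-dual, and it is both the Weyl module $\Delta(\lambda)$ and the induced module $\nabla(\lambda)$ \cite[II.3.18--19, II.10.1--2]{Jan03}. Put $Q = U/ku$ and take $r$ so large that $\lambda + \chi$ is dominant for every weight $\chi$ of $Q^\vee$. By the tensor identity and Kempf's vanishing theorem \cite[I.3.6, II.4.5]{Jan03}, the module $Q^\vee \otimes \nabla(\lambda)$ has a filtration with quotients $\nabla(\lambda + \chi)$. Since $\Ext^1_G$ from a Weyl module to an induced module vanishes \cite[II.4.13]{Jan03}, we get
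$$ \Ext^1_G(Q, \End(M)) = \Ext^1_G(\Delta(\lambda), Q^\vee \otimes \nabla(\lambda)) = 0. $$
So the map $u \mapsto \id$ extends from $ku$ to $U$.

It remains to embed $\End(M_l)$. Let $x_1, \dots, x_n$ be a basis of $V_l$. For each $1 \le i < n$ take $p^r - 1$ copies of the antisymmetrisation of $x_1 \otimes \cdots \otimes x_i$. The tensor product of all these vectors is a highest weight vector, with the highest weight of $M_l$. It generates a non-zero quotient of the Weyl module \cite[II.2.13]{Jan03}, that is, a copy of $M_l$. Hence $\End(M_l) \simeq M_l \otimes M_l$ embeds in a tensor power of $V_l$. The claim is proved.

Now let $N = bD$. Composition of endomorphisms is $G$-linear, so we have a $G$-linear map
$$ (E^{\otimes D})^{\otimes b} \longrightarrow \End(M)^{\otimes b} \longrightarrow \End(M) \hookrightarrow \bigotimes_l V_l^{\otimes j_l}. $$
The image of $T^{\otimes N}$ in $\End(M)$ is the identity, so this map does not kill $T^{\otimes N}$. Finally,
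$$ \Hom_G\Big( \bigotimes_l V_l^{\otimes N}, \bigotimes_l V_l^{\otimes j_l} \Big) = \bigotimes_l \Hom_{\SL(V_l)}(V_l^{\otimes N}, V_l^{\otimes j_l}). $$
Our map is thus a sum of maps $\varphi_1 \otimes \cdots \otimes \varphi_s$, and one of them is as required.
\end{proof}

\subsection{Subspaces stable under permutations}

\begin{lem} \label{lem:large}
Fix non-zero spaces $V$, $W$ and integers $j, j' \ge 0$. There is $C > 0$ with the following property for all large $N$. Let $\varphi : V^{\otimes N} \to V^{\otimes j}$ be $\SL(V)$-linear, let $\psi : W^{\otimes N} \to W^{\otimes j'}$ be $\SL(W)$-linear, and let $A \subset V^{\otimes N} \otimes W^{\otimes N}$ be a subspace stable under $\Sy_N \times \Sy_N$. If $(\varphi \otimes \psi)(A) \neq 0$, then
$$ \dim A \ge N^{-C} (\dim V \cdot \dim W)^N. $$
\end{lem}

\begin{proof}
Put $n = \dim V$. As $\varphi \ne 0$, the modules $V^{\otimes N}$ and $V^{\otimes j}$ have a weight in common, so $N - j = nb$ for an integer $b$. Let $I$ be the space of $\SL(V)$-invariants in $V^{\otimes nb}$. The products of determinants indexed by the standard tableaux with $n$ rows and $b$ columns are linearly independent in every characteristic. The hook formula and Stirling's formula give
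$$ \dim I \ge (nb)! \prod_{i=0}^{n-1} \frac{i!}{(b+i)!} \ge N^{-C/2}\, n^N $$
for a suitable $C$ and all large $N$. Define $I' \subset W^{\otimes (N - j')}$ in the same way.

For $u \in I$, the endomorphism $x \mapsto \varphi(x) \otimes u$ of $V^{\otimes N}$ commutes with $\SL(V)$ and with the scalars, hence with $\GL(V)$. By Schur--Weyl duality, which holds over every infinite field \cite[\S 4]{DP76}, it is given by an element of $k[\Sy_N]$. The same is true of $y \mapsto \psi(y) \otimes u'$ for $u' \in I'$. Choose $a \in A$ with $z = (\varphi \otimes \psi)(a) \neq 0$. Applying these endomorphisms to $a$ shows that $A$ contains $z \otimes I \otimes I'$, up to the order of the factors.
\end{proof}

\subsection{Proof of Proposition \ref{prop:kronecker}}
Suppose that $T \boxtimes T'$ is unstable. Let $N$ be a large common multiple of the integers $D$ given by Lemma \ref{lem:bounded} for $T$ and $T'$, and let $\varphi_l$, $\psi_l$ be the corresponding maps. The tensor
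$$ (T \boxtimes T')^{\boxtimes N} = T^{\boxtimes N} \boxtimes T'^{\boxtimes N} $$
is not killed by $\bigotimes_l (\varphi_l \otimes \psi_l)$. It is fixed by $\Sy_N \times \Sy_N$, acting simultaneously on all the spaces $V_l^{\otimes N} \otimes W_l^{\otimes N}$. The subspaces $A_l$ given by Lemma \ref{lem:small} are therefore stable under this group. Their relative dimension is exponentially small in $N$, so by Lemma \ref{lem:large} each $A_l$ is killed by $\varphi_l \otimes \psi_l$. This contradicts Lemma \ref{lem:small} (2). \qed

\section{Hilbert and Chow points: proof of Theorems \ref{thm:chow} and \ref{thm:hilbert}} \label{sec:chow}

A cycle may have several components, and Chow semi-stability need not imply the semi-stability of any Hilbert point. To deal with both difficulties we work with weighted families of quotients.

\subsection{Weighted systems of quotients}

\begin{deff}
A \emph{system of degree $m$} on $V$ is a finite family $\sigma$ of surjections $q_i : \Sym^m V \to R_i \neq 0$, with positive rational coefficients $a_i$ of sum $1$. For a filtration $F$ of $V$, let $\mu(R_i, F)$ be the mean weight of the quotient filtration of $R_i$, and put
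$$ e_\sigma(F) = \frac{1}{m} \sum_i a_i\, \mu(R_i, F). $$
The system is \emph{semi-stable} if $e_\sigma(F) \ge \mu(F)$ for all $F$.
\end{deff}

Let $\sigma' = (q'_j, b_j)$ be a system of the same degree on $W$. The \emph{product} $\sigma \times \sigma'$ is the system on $V \otimes W$ formed by the surjections
$$ \Sym^m(V \otimes W) \longrightarrow \Sym^m V \otimes \Sym^m W \longrightarrow R_i \otimes R'_j $$
with coefficients $a_i b_j$. For filtrations $F$ of $V$ and $F'$ of $W$ we have
\begin{equation} \label{eq:additive}
e_{\sigma \times \sigma'}(F \otimes F') = e_\sigma(F) + e_{\sigma'}(F'), \qquad \mu(F \otimes F') = \mu(F) + \mu(F').
\end{equation}

\begin{theo} \label{thm:systems}
The system $\sigma \times \sigma'$ is semi-stable if and only if $\sigma$ and $\sigma'$ are.
\end{theo}

Repeating a quotient and dividing its coefficient among the copies changes neither $e_\sigma$ nor $e_{\sigma \times \sigma'}$. Since the $a_i$ are rational, we may thus assume that $\sigma$ is \emph{normalised}, meaning that
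$$ a_i = \dim R_i / \dim R, \qquad R = \bigoplus_i R_i. $$
Let $B = \bigoplus_i B_i$ be a second copy of $R$. To a normalised system we attach the tensor with $m + 3$ factors
$$ T_\sigma = \sum_i q_i \otimes \id_{B_i} \in (V^\vee)^{\otimes m} \otimes R \otimes B^\vee \otimes B. $$

\begin{lem} \label{lem:translation}
A normalised system $\sigma$ is semi-stable if and only if $T_\sigma$ is.
\end{lem}

\begin{proof}
Suppose that $T_\sigma$ is semi-stable and let $F$ be a filtration of $V$. Give $V^\vee$ the dual filtration and $R$ the sum of the quotient filtrations, and put $B$ and $B^\vee$ in weight $0$. Then $\wt(T_\sigma) \ge 0$, and \eqref{eq:HM} gives $0 \le - m \mu(F) + m\, e_\sigma(F)$.

Suppose that $T_\sigma$ is unstable, and take the filtrations of Lemma \ref{lem:kempf} for $c = 1$ and $\theta(w) = w^2$. The tensor $T_\sigma$ is fixed by:
\begin{itemize}
\item the permutations of the first $m$ factors;
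\item the group $\prod_i \GL(B_i)$, acting on $B$ and dually on $B^\vee$;
\item the torus acting by $t_i$ on $R_i$, by $t_i^{-1}$ on $B_i$, and trivially on the other factors.
\end{itemize}
Hence the first $m$ filtrations are all dual to one filtration $F$ of $V$, with $\mu(F) = 0$. The filtrations of $B$ and $B^\vee$ are direct sums in which $B_i$ and $B_i^\vee$ have single weights $\beta_i$ and $\beta'_i$. The filtration of $R$ is a direct sum of filtrations $H_i$ of the $R_i$. All means vanish:
$$ \sum_i a_i \beta_i = \sum_i a_i \beta'_i = \sum_i a_i\, \mu(H_i) = 0. $$
The condition $\wt(T_\sigma) \ge 1$ says that $q_i$ raises weights by at least $1 - \beta_i - \beta'_i$. Therefore
$$ \mu(H_i) \ge \mu(R_i, F) + 1 - \beta_i - \beta'_i. $$
Averaging with the coefficients $a_i$ gives $0 \ge m\, e_\sigma(F) + 1$. So $e_\sigma(F) < \mu(F)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:systems}]
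If the product is semi-stable, apply \eqref{eq:additive} with $F$ or $F'$ concentrated in weight $0$. Conversely, normalise $\sigma$ and $\sigma'$. Then $\sigma \times \sigma'$ is normalised and $T_{\sigma \times \sigma'} = T_\sigma \boxtimes T_{\sigma'}$. We conclude by Lemma \ref{lem:translation} and Proposition \ref{prop:kronecker}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hilbert}]
A Hilbert point is a system with a single quotient, and the two notions of semi-stability agree by the Hilbert--Mumford criterion. By the K\"unneth formula, the system of $X \times Y$ is the product of those of $X$ and $Y$.
\end{proof}

\subsection{Chow weights}

Let $Z \subset \PP(V)$ be a subvariety and let $R_m(Z)$ be the part of degree $m$ of its homogeneous coordinate ring. For a cycle $X = \sum n_i X_i$, let $\sigma_m(X)$ be the system of the quotients $R_m(X_i)$, with coefficients $n_i \deg X_i / \deg X$. We have $R_m(X_i \times Y_j) = R_m(X_i) \otimes R_m(Y_j)$, and the degree of $X_i \times Y_j$ is $\deg X_i \deg Y_j$ times a factor independent of $i$ and $j$. Thus
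\begin{equation} \label{eq:systemproduct}
\sigma_m(X \times Y) = \sigma_m(X) \times \sigma_m(Y).
\end{equation}
We need the following uniform version of the convergence of state polytopes to the Chow polytope (compare \cite{KSZ92}).

\begin{lem} \label{lem:uniform}
The limit $e_X(F) = \lim_m e_{\sigma_m(X)}(F)$ exists. There is a sequence $\eta_m \to 0$ such that, for all filtrations $F$ of $V$,
$$ | e_{\sigma_m(X)}(F) - e_X(F) | \le \eta_m \|F\|. $$
\end{lem}

\begin{proof}
We may assume that $X$ is a variety. Split $F$ by a basis $x_1, \dots, x_n$ with weight vector $w$. Order the monomials of each degree by weight, breaking ties lexicographically. Call a monomial \emph{standard} if its image in the coordinate ring is not in the span of the images of the greater monomials of the same degree. The order is compatible with multiplication, so the other monomials span an ideal $\mathfrak{a}$. The standard monomials of degree $m$ give a basis of $R_m(X)$ which splits the quotient filtration. Hence
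$$ e_{\sigma_m(X)}(F) = \langle w, b_m(\mathfrak{a}) \rangle, $$
where $m\, b_m(\mathfrak{a})$ is the mean of their exponent vectors.

For a fixed monomial ideal, the number of standard monomials of degree $m$ and the sum of their exponent vectors are polynomials in $m$ for large $m$. The bounded sequence $b_m(\mathfrak{a})$ therefore has a limit $b(\mathfrak{a})$. The coordinates of $b_m(\mathfrak{a}) - b(\mathfrak{a})$ have sum zero, so
$$ |\langle w, b_m(\mathfrak{a}) - b(\mathfrak{a}) \rangle| \le \|F\| \cdot \| b_m(\mathfrak{a}) - b(\mathfrak{a}) \|_{\ell^1}. $$
As $F$ and the basis vary, the monomial ideals $\mathfrak{a}$ all have the same Hilbert function, so none strictly contains another. By Maclagan's theorem \cite{Mcl01}, such a family of monomial ideals in $n$ variables is finite. This gives the uniformity.
\end{proof}

Let $\lambda$ be a one-parameter subgroup of $\SL(V)$ and let $F_\lambda$ be the filtration of $V$ defined by its eigenvectors and weights. Mumford's formula \cite[Proposition 2.11]{Mum77}, applied to each component of $X$, states that
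\begin{equation} \label{eq:mumford}
\operatorname{ord}_{t = 0} \big( \lambda(t) \cdot \Phi_X \big) = - (d+1)\, \delta\, e_X(F_\lambda).
\end{equation}
For a fixed basis, $e_X - \mu$ is a continuous and positively homogeneous function of the weights, invariant under adding a constant to all of them. So by the Hilbert--Mumford criterion, \emph{$X$ is Chow semi-stable if and only if $e_X(F) \ge \mu(F)$ for all filtrations $F$}.

\subsection{Proof of Theorem \ref{thm:chow}}
By \eqref{eq:additive} and \eqref{eq:systemproduct},
\begin{equation} \label{eq:chowadditive}
e_{X \times Y}(F \otimes F') = e_X(F) + e_Y(F').
\end{equation}
Thus $X$ and $Y$ are Chow semi-stable if their product is.

For the converse we absorb the error of Lemma \ref{lem:uniform} by adding points with small coefficients. Put $n = \dim V$, and let $P$ be a sum of $n+1$ points of $\PP(V)$ any $n$ of which are linearly independent. For a point $x$, the number $e_{\sigma_m(x)}(F)$ is the largest $t$ such that $F^t$ does not vanish at $x$. If $F^t$ has dimension $r$ with $0 < r < n$, it vanishes at no more than $n - r$ points of $P$. Since
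$$ \frac{r+1}{n+1} - \frac{r}{n} \ge \frac{1}{n(n+1)}, $$
integration in $t$ gives, for all $m$ and $F$,
\begin{equation} \label{eq:points}
e_{\sigma_m(P)}(F) \ge \mu(F) + \frac{\|F\|}{n(n+1)}.
\end{equation}
Choose $P'$ in $\PP(W)$ in the same way.

Suppose that $X$ and $Y$ are Chow semi-stable and fix a rational $\varepsilon \in (0,1)$. By Lemma \ref{lem:uniform} and \eqref{eq:points}, the systems
$$ (1 - \varepsilon)\, \sigma_m(X) + \varepsilon\, \sigma_m(P), \qquad (1 - \varepsilon)\, \sigma_m(Y) + \varepsilon\, \sigma_m(P') $$
are semi-stable for all large $m$. Here a sum denotes the union of two families with rescaled coefficients. By Theorem \ref{thm:systems} their product is semi-stable.

Let $F$ be any filtration of $V \otimes W$ and let $w_{\max}$ be its largest weight. Every system $\tau$ satisfies $e_\tau(F) \le w_{\max}$. Using \eqref{eq:systemproduct} we obtain
$$ \mu(F) \le (1 - \varepsilon)^2\, e_{\sigma_m(X \times Y)}(F) + \big( 1 - (1-\varepsilon)^2 \big)\, w_{\max}. $$
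Letting first $m \to \infty$ and then $\varepsilon \to 0$ gives $\mu(F) \le e_{X \times Y}(F)$. \qed

\section{Minimal norms: proof of Theorem \ref{thm:local}} \label{sec:local}

\subsection{Results from Kempf--Ness theory}
Any two norms on $V \otimes \C_v$ differ by a scalar and an element of $\SL(V \otimes \C_v)$. So minimising $j_v(\Phi, \cdot)$ amounts to minimising $\log \| \cdot \|_\nu$ on the orbit of $\Phi$, for one fixed $\nu$. This function is plurisubharmonic and invariant under a maximal compact subgroup. We use the following known facts.

\begin{theo} \label{thm:KN}
Let $X$ be a Chow semi-stable cycle over a number field and let $v$ be a place.
\begin{enumerate}
\item If $\Phi_0$ lies in the closure of the orbit of $\Phi_X$, then $j_v(\Phi_0, \cdot)$ and $j_v(\Phi_X, \cdot)$ have the same infimum.
\item If the orbit of $\Phi_X$ is closed, there is a minimal norm for $X$.
\item If $v$ is finite, a norm is minimal for $X$ if and only if the reduction of $X$ with respect to its unit ball is Chow semi-stable.
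\item If $v$ is archimedean, a norm is minimal for $X$ if and only if $X$ is balanced, that is, in orthonormal coordinates the matrix
$$ \Big( \int_X \frac{z_a \ol{z}_b}{\sum_c |z_c|^2}\, \omega_{\mathrm{FS}}^d \Big)_{a,b} $$
is scalar.
\end{enumerate}
\end{theo}

Assertion (1) is the comparison of minima of \cite[\S 6.2]{Mac14}. At finite places, (2) and (3) are proved in \cite[\S 7.3]{Mac14}, following Burnol \cite{Bur92}. At archimedean places, (2) and (4) are due to Zhang \cite{Zha96}.

We also use that specialisation of cycles along a discrete valuation ring commutes with Chow forms and with products. For products, note that the fibre product of the closures of two varieties is flat, and that its special fibre is the product of the special fibres. Over an algebraically closed field, the cycle of a product of two schemes is the product of their cycles.

\subsection{Proof of (1)}
Suppose that $v$ is finite. The unit balls of $\nu$ and $\nu'$ have bases defined over a finite extension of $K_v$. By Theorem \ref{thm:KN} (3), the reductions $\tilde{X}$ and $\tilde{Y}$ are Chow semi-stable cycles over the residue field of $\C_v$. The reduction of $X \times Y$ with respect to $\nu \otimes \nu'$ is $\tilde{X} \times \tilde{Y}$, which is Chow semi-stable by Theorem \ref{thm:chow}. So $\nu \otimes \nu'$ is minimal.

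Suppose that $v$ is archimedean. The Fubini--Study volume form of $X \times Y$ is a constant multiple of the product of those of $X$ and $Y$. So the matrix of Theorem \ref{thm:KN} (4) for $X \times Y$ is a multiple of the tensor product of the matrices for $X$ and $Y$. It is therefore scalar. \qed

\subsection{Proof of (2)}
By the Hilbert--Mumford theorem in the form of \cite{Kem78}, there are one-parameter subgroups $\lambda$ of $\SL(V)$ and $\lambda'$ of $\SL(W)$, defined over a finite extension of $K$, such that the limits of $\lambda(t) \cdot \Phi_X$ and $\lambda'(t) \cdot \Phi_Y$ at $t = 0$ exist and have closed orbits. These limits are non-zero by semi-stability. They are Chow forms of Chow semi-stable cycles $X_0$ and $Y_0$.

By \eqref{eq:mumford} we have $e_X(F_\lambda) = e_Y(F_{\lambda'}) = 0$. Hence $e_{X \times Y}(F_{\lambda \otimes \lambda'}) = 0$ by \eqref{eq:chowadditive}. Applying \eqref{eq:mumford} again, we see that
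$$ \Psi_0 = \lim_{t \to 0} \big( \lambda(t) \otimes \lambda'(t) \big) \cdot \Phi_{X \times Y} $$
exists and is non-zero. It is a Chow form of $X_0 \times Y_0$, because specialisation commutes with products.

Choose minimal norms $\nu_0$ for $X_0$ and $\nu'_0$ for $Y_0$, by Theorem \ref{thm:KN} (2). Theorem \ref{thm:KN} (1), assertion (1) for $X_0$ and $Y_0$, and the upper semi-continuity of $j_v$ in its first argument give in turn
\begin{align*}
\inf j_v(\Phi_{X \times Y}, \cdot) &= \inf j_v(\Psi_0, \cdot) \\
&= j_v(\Psi_0, \nu_0 \otimes \nu'_0) \\
&\ge \limsup_{t \to 0} j_v\big( (\lambda(t) \otimes \lambda'(t)) \cdot \Phi_{X \times Y},\ \nu_0 \otimes \nu'_0 \big).
\end{align*}
Each term in the last line is the value of $j_v(\Phi_{X \times Y}, \cdot)$ at the tensor product norm $(\nu_0 \circ \lambda(t)) \otimes (\nu'_0 \circ \lambda'(t))$. So the infimum over tensor product norms is at most the infimum over all norms, and the reverse inequality is trivial. This completes the proof of Theorem \ref{thm:local}, and hence of Theorem \ref{thm:height}. \qed

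\begin{thebibliography}{BGS94}

\bibitem[BCC17]{BCC17}
J.~Blasiak, T.~Church, H.~Cohn, J.~A. Grochow, E.~Naslund, W.~F. Sawin, and C.~Umans, \emph{On cap sets and the group-theoretic approach to matrix multiplication}, Discrete Anal. (2017), Paper No.~3.

\bibitem[BGS94]{BGS94}
J.-B. Bost, H.~Gillet, and C.~Soul\'e, \emph{Heights of projective varieties and positive Green forms}, J. Amer. Math. Soc. \textbf{7} (1994), 903--1027.

\bibitem[Bos94]{Bos94}
J.-B. Bost, \emph{Semi-stability and heights of cycles}, Invent. Math. \textbf{118} (1994), 223--253.

\bibitem[Bur92]{Bur92}
J.-F. Burnol, \emph{Remarques sur la stabilit\'e en arithm\'etique}, Internat. Math. Res. Notices (1992), no.~6, 117--127.

\bibitem[CH88]{CH88}
M.~Cornalba and J.~Harris, \emph{Divisor classes associated to families of stable varieties, with applications to the moduli space of curves}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{21} (1988), 455--475.

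\bibitem[CVZ23]{CVZ23}
M.~Christandl, P.~Vrana, and J.~Zuiddam, \emph{Universal points in the asymptotic spectrum of tensors}, J. Amer. Math. Soc. \textbf{36} (2023), 31--79.

\bibitem[Der22]{Der22}
H.~Derksen, \emph{The $G$-stable rank for tensors and the cap set problem}, Algebra Number Theory \textbf{16} (2022), 1071--1097.

\bibitem[DP76]{DP76}
C.~De~Concini and C.~Procesi, \emph{A characteristic free approach to invariant theory}, Advances in Math. \textbf{21} (1976), 330--354.

\bibitem[Gie73]{Gie73}
D.~Gieseker, \emph{Stable vector bundles and the Frobenius morphism}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{6} (1973), 95--101.

\bibitem[GO26]{GO26}
R.~Gotou and Y.~Okuyama, \emph{Semistable reductions and minimalities of invariants for group scheme actions on projective schemes}, \texttt{arXiv:2604.25659}, 2026.

\bibitem[Got26]{Got26}
K.~Goto, \emph{Non-Archimedean balanced metrics and their application to totally degenerate abelian varieties}, \texttt{arXiv:2606.15758}, 2026.

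\bibitem[Hab75]{Hab75}
W.~J. Haboush, \emph{Reductive groups are geometrically reductive}, Ann. of Math. (2) \textbf{102} (1975), 67--83.

\bibitem[Jan03]{Jan03}
J.~C. Jantzen, \emph{Representations of algebraic groups}, second ed., Mathematical Surveys and Monographs, vol.~107, American Mathematical Society, 2003.

\bibitem[Kem78]{Kem78}
G.~Kempf, \emph{Instability in invariant theory}, Ann. of Math. (2) \textbf{108} (1978), 299--316.

\bibitem[KN79]{KN79}
G.~Kempf and L.~Ness, \emph{The length of vectors in representation spaces}, Algebraic geometry (Copenhagen, 1978), Lecture Notes in Math., vol.~732, Springer, 1979, pp.~233--243.

\bibitem[KSZ92]{KSZ92}
M.~M. Kapranov, B.~Sturmfels, and A.~V. Zelevinsky, \emph{Chow polytopes and general resultants}, Duke Math. J. \textbf{67} (1992), 189--218.

\bibitem[Mac14]{Mac14}
M.~Maculan, \emph{Height on GIT quotients and Kempf-Ness theory}, arXiv preprint, 2014.

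\bibitem[Mcl01]{Mcl01}
D.~Maclagan, \emph{Antichains of monomial ideals are finite}, Proc. Amer. Math. Soc. \textbf{129} (2001), 1609--1615.

\bibitem[Mum77]{Mum77}
D.~Mumford, \emph{Stability of projective varieties}, Enseign. Math. (2) \textbf{23} (1977), 39--110.

\bibitem[Zha96]{Zha96}
S.~Zhang, \emph{Heights and reductions of semi-stable varieties}, Compositio Math. \textbf{104} (1996), 77--105.

\bibitem[Zhu20]{Zhu20}
Z.~Zhuang, \emph{Product theorem for K-stability}, Adv. Math. \textbf{371} (2020), 107250.

\end{thebibliography}

\end{document}
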